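# Approximation Schemes for Hierarchically and Periodically Specified Problems without Level Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marathe, Hunt, Stearns and Radhakrishnan gave approximation schemes for six problems on succinctly specified planar instances. They assumed that the specification is level-restricted (in the hierarchical case) or narrow (in the periodic case). We remove both assumptions and replace planarity by the exclusion of any fixed minor. For a hierarchical specification of length $N$, the running time improves from $N^{O(1/\epsilon)}$ to $2^{O(1/\epsilon)}N^{O(1)}$. For independent set, vertex cover, edge dominating set and triangle packing, every performance guarantee $\rho$ for ordinary graphs carries over, as $(1+\epsilon)\rho$, to all hierarchically specified graphs. The corresponding transfer fails for periodic specifications that are not narrow: unless P = NP, the best guarantee for MAX CUT is then exactly 2.

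## 1. Introduction and motivation

A hierarchical specification (*L-specification*) builds a graph from cells that call earlier cells. A finite periodic specification (*1-FPN-specification*) repeats one graph along a line. Either can describe an exponentially large object, and basic problems on such objects are PSPACE-hard even in the planar case.

Marathe, Hunt, Stearns and Radhakrishnan [MHSR] studied six problems. We call four of them the *packing and covering problems*: maximum independent set (MIS), minimum vertex cover (VC), minimum edge dominating set (EDS), and maximum vertex-disjoint triangle packing (TP). The other two are MAX CUT and MAX SAT($\mathbf S$), for a finite set $\mathbf S$ of Boolean relations. Their main theorem has two parts:

(i) a guarantee $\rho$ for standard specifications yields a guarantee $(1+\epsilon)\rho$ for succinct ones;

(ii) planar instances have a polynomial time approximation scheme (PTAS).

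Both parts require every edge to span a bounded number of levels or periods. This excludes even a single wire that runs through a whole hierarchy. We study what remains true without that requirement.

## 2. Summary of results

Throughout, $N$ is the bit length of the specification, $0<\epsilon\le1$, and $h\ge4$ is fixed. *Minor-free* means $K_h$-minor-free, so $h=5$ covers planar instances. For a formula, the word refers to its variable–clause incidence graph. Implicit constants depend only on $h$ and $\mathbf S$. All algorithms are deterministic.

**Theorem 2.1.** On minor-free instances given by arbitrary L-specifications, all six problems can be approximated within $1+\epsilon$ in time $2^{O(1/\epsilon)}N^{O(1)}$. For MAX SAT($\mathbf S$), clauses may have positive integer weights written in binary.

Under the Exponential Time Hypothesis, $1/\epsilon$ cannot be replaced by $(1/\epsilon)^{1-\delta}$ for any $\delta>0$, even for MIS on explicitly given planar graphs [Ma].

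**Theorem 2.2.** Let $G$ be given by an arbitrary L-specification. Let $\mathcal A$ have guarantee $\rho$ for a packing or covering problem on the induced subgraphs of $G$. Then guarantee $(1+\epsilon)\rho$ is attainable on $G$ in time $(N/\epsilon)^{O(1)}$, plus at most $N$ calls to $\mathcal A$ on graphs of size $(N/\epsilon)^{O(1)}$.

**Theorem 2.3.** All six problems have a PTAS on minor-free instances given by 1-FPN-specifications with arbitrary binary offsets.

**Theorem 2.4.** For general graphs given by such 1-FPN-specifications, MAX CUT has a polynomial time algorithm with guarantee 2, and guarantee $2-\epsilon$ is NP-hard.

Thus part (ii) needs no restriction on the specification. Part (i) needs no level restriction for the packing and covering problems. It does need narrowness, since ordinary MAX CUT has guarantee 1.139 [GW].

### 2.1. The meaning of approximation for succinct instances

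As in [MHSR], an algorithm must construct a succinct description of one solution, compute its value, and answer membership queries about it. It must also be able to list the solution without storing the expanded instance. Our algorithms do all four.

Section 3 reviews earlier work, §§4–6 give definitions and tools, and §7 contains the proofs.

## 3. Related research

The closest work is [MHSR]. For unrestricted L-specifications, Marathe, Hunt and Ravi [MHR] obtained guarantee 2 for VC, MAX CUT, MAX 3SAT and minimum maximal matching. They obtained guarantee $B$ for MIS in graphs of degree at most $B$.

Agarwal and Condon [AC] obtained guarantee $3/2$ for hierarchical MAX SAT. They also proved that hierarchical MAX 3SAT is PSPACE-hard to approximate within some constant. As I recall it, their abstract lists independent set among the consequences. For unweighted L-specified graphs, Theorem 2.2 shows that such hardness would imply $\mathrm{PSPACE}=\mathrm P^{\mathrm{NP}}$. Only their satisfiability result is used here, in a remark.

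Several ingredients are known:

- Shifting is due to Baker [Ba]. We use its extension to minor-free graphs [DHK], combined with bounded outdegree orientations as in [DL].
- Lemma 6.2 is a standard counting argument, and the rounding in Lemma 7.1 resembles that for node multiway cut [GVY].
- Section 7.5 uses the usual sunflower kernels.
- The clustering in §7.7 adapts the heavy-edge contraction of [CHW] and [LR].

Partition oracles [KSS] give randomized estimates on minor-free graphs of polynomial degree, which includes periodic ones. They do not give polynomial time for L-specifications, whose degrees can be exponential.

## 4. The L-specifications

An L-specification is a sequence of cells $G_1,\dots,G_n$. A cell has *pins*, *explicit vertices*, edges among these, and calls to earlier cells. A call identifies the pins of the called cell with distinct pins or explicit vertices of the caller. The last cell has no pins. The specified graph is obtained from it by expanding every call with fresh explicit vertices. By [MHR, Lemma 3.1], we may assume that no cell has an edge between two pins.

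Formulas are specified in the same way, with variables and clauses in place of vertices and edges. Repeated clauses count separately.

The calls form the *hierarchy tree*. Each node $x$ has a cell as its *type*, and owns copies of that cell's explicit vertices and clauses. The *interior* of $x$ consists of the vertices owned by $x$ and its descendants. The graph induced by the interior depends only on the type. We use two immediate facts.

- A path from the root has at most $N$ nodes, which together own at most $N$ vertices and $N$ clauses. Each node has at most $N$ children, and the tree has $2^{O(N)}$ nodes.
- The pins of a node are owned by its proper ancestors. Hence the vertices of a clique or clause are owned along one path from the root.

A solution is described by an acyclic list of *rules*. A rule has a type. It lists some items (vertices, edges or triangles) and invokes earlier rules, all addressed by paths relative to a node of that type. No item is produced twice.

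The number of items is then found by summation. Membership is decided by dynamic programming over pairs consisting of a rule and a node on the path to the queried item. A depth-first traversal lists the solution.

## 5. 1-FPN-specifications

A 1-FPN-specification consists of an integer $m$ and a static graph whose arcs $(u,v)$ carry offsets $t\ge0$. All numbers are in binary. The specified graph has vertices $(v,p)$ for $0\le p\le m$. An arc joins $(u,p)$ to $(v,p+t)$ whenever both exist. Degrees are at most $2N$.

Our algorithms allow each static vertex its own interval of positions. This covers the incidence graphs of periodic formulas.

## 6. Other preliminaries

Let $a$ be the largest arity in $\mathbf S$, and discard clauses whose relation is empty. If $M$ is the total clause weight, a random assignment shows that $\mathrm{OPT}\ge2^{-a}M$. We treat MAX CUT as MAX SAT($\{\ne\}$). Its incidence graph is a subdivision of the input graph, so it stays minor-free because $h\ge4$.

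By Mader's theorem, there is a constant $d$ such that every minor-free graph on $n$ vertices has at most $dn$ edges. We also use the following theorem.

**Theorem 6.1** [DHK]. For every $p\ge2$, the vertices of a minor-free graph can be partitioned in polynomial time into $p$ classes, so that deleting any one class leaves treewidth $O(p)$.

For treewidth $O(p)$, standard algorithms find a decomposition of width $O(p)$ and solve our problems exactly in time $2^{O(p)}n^{O(1)}$.

**Lemma 6.2.** Let $B$ be minor-free and $T\subseteq V(B)$. A family of disjoint connected sets in $B-T$, each with at least $h$ neighbors in $T$, has at most $d|T|$ members.

*Proof.* Build a minor on $T$, starting with no edges and treating the sets in turn. The neighbors of the next set are not yet pairwise adjacent, since $K_h$ is excluded. Contract the set into one end of a missing edge, thereby adding that edge. At most $d|T|$ edges can be added. ∎

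A *sparse system* consists of a set $V$ of variables and a family of *terms*. Each term has a *scope* of at most $b=\max(a,h)$ variables, and the incidence graph $B$ is minor-free. The *primal graph* $P$ joins two variables when they share a scope. It need not be minor-free.

For $U\subseteq V$, delete the other variables and contract each term meeting $U$ into a random member of its scope in $U$. Each edge of $P[U]$ appears with probability at least $1/b$, so $P[U]$ has at most $bd|U|$ edges. Repeatedly removing a vertex of minimum degree therefore orients $P$ with outdegree at most $D=2bd$. For each arc, fix a *witness*: a term containing both its ends.

**Lemma 6.3.** Given a sparse system, nonnegative weights $w$ on $V$, and an integer $k\ge1$, one can find in polynomial time a set $Z\subseteq V$ with $w(Z)\le w(V)/k$ such that $P-Z$ has treewidth $O(k)$.

*Proof.* Apply Theorem 6.1 to $B$ with $(D+1)k$ classes. For a class $Y$, let $Z_Y$ consist of the variables that lie in $Y$ or have an outgoing arc whose witness lies in $Y$. Each variable is in at most $D+1$ of these sets, so some $Z_Y$ has the required weight.

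Take a decomposition of $B-Y$ of width $O(k)$. Replace each term by its scope, and remove $Z_Y$. The bags containing a remaining variable still form a subtree. Every edge of $P-Z_Y$ is covered, since its witness is outside $Y$. Bag sizes grow by a factor of at most $b$. ∎

## 7. Approximation algorithms

### 7.1. The basic technique: elimination by weight

Deleting a few levels does not disconnect an unrestricted hierarchy. We instead process variables from light to heavy. At each stage we cut the light variables into components with fewer than $h$ heavy neighbors. Each component can then be replaced by a table of constant size. The next two lemmas find such a cut and bound its cost.

Consider a sparse system with positive integer weights $w$ and a threshold $t$. Put $U=\{v:w(v)\le t\}$ and $T=V\setminus U$. Given lengths $\ell\ge0$ on $U$, and $\tau\in T$, $u\in U$, define

$$\operatorname{dist}(\tau,u)=\min\{\ell(u_1)+\dots+\ell(u_{m-1})\}.$$

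The minimum is over paths $\tau,u_1,\dots,u_m=u$ in $P$ with all $u_i\in U$, and is infinite if there is none. Let $\lambda$ be the minimum of $\sum_{u\in U}w(u)\ell(u)$ subject to

$$\ell(u)+\sum_{i=1}^h\operatorname{dist}(\tau_i,u)\ge1\qquad(u\in U;\ \tau_1,\dots,\tau_h\in T\text{ distinct}).\tag{1}$$

With shortest-path potentials as extra variables, this is a linear program of polynomial size. It does not involve the weights of $T$.

**Lemma 7.1.** One can find in polynomial time a set $Z\subseteq U$ with $w(Z)\le2h^2\lambda$ such that every component of $P[U\setminus Z]$ has fewer than $h$ neighbors in $T$.

*Proof.* Take an optimal $\ell$ and a uniformly random $\theta\in(0,1/(2h))$. Put $u$ in $Z$ if $\ell(u)\ge1/2$, or if some $\tau$ satisfies

$$\operatorname{dist}(\tau,u)<\theta\le\operatorname{dist}(\tau,u)+\ell(u).$$

If $\ell(u)<1/2$, then by (1) fewer than $h$ variables $\tau$ have $\operatorname{dist}(\tau,u)<1/(2h)$. Hence $\Pr[u\in Z]\le2h^2\ell(u)$ for every $u$. There are polynomially many different outcomes, and we take the lightest.

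Let $\tau$ be adjacent to a component $K$. Some vertex of $K$ is at distance 0 from $\tau$. If $u\in K$ is at distance less than $\theta$, then so are its neighbors in $K$, because $u\notin Z$. Thus all of $K$ is at distance less than $\theta$ from $\tau$. By (1), this holds for fewer than $h$ variables $\tau$. ∎

**Lemma 7.2.** With $\bar w(v)=\min(w(v),t)$, we have $\lambda=O\big(\sum_{v\in V}\bar w(v)^2/t\big)$.

*Proof.* Call $K\subseteq U$ *wide* if $P[K]$ is connected and has at least $h$ neighbors in $T$. Lengths with $\ell(K)\ge1$ for all wide $K$ satisfy (1), because the vertices in $U$ of the $h$ paths form a wide set. By duality, there are numbers $y_K\ge0$ on the wide sets with

$$\sum_Ky_K\ge\lambda,\qquad\sum_{K\ni u}y_K\le w(u)\quad(u\in U).$$

For each wide $K$, choose a spanning tree and $h$ edges to distinct members of $T$. Let $\hat K$ consist of $K$ and the witnesses of the chosen edges. It is connected in $B-T$ and has at least $h$ neighbors in $T$. For $z\in V(B)$, let $L(z)=\sum_{\hat K\ni z}y_K$.

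The sets that choose a given arc with tail $v$ have total $y$-value at most $\bar w(v)$. Indeed, if $v\in U$ they all contain $v$. Otherwise they all contain the head, whose weight is at most $t$. A term witnesses at most $b^2$ arcs, so Cauchy–Schwarz gives

$$\sum_zL(z)^2\le(1+b^2D)\sum_v\bar w(v)^2.$$

Select each $K$ independently with probability $y_K/t\le1$. The expected number of selected pairs whose sets $\hat K$ intersect is at most $\sum_zL(z)^2/t^2$. Discard one member of each such pair and apply Lemma 6.2. Taking expectations,

$$\lambda/t-\sum_zL(z)^2/t^2\le d|T|.$$

Since $|T|t^2\le\sum_v\bar w(v)^2$, the lemma follows. ∎

The charge $\bar w(v)^2/t$ decays geometrically as $t$ is repeatedly doubled or halved away from $w(v)$. In particular,

$$\sum_{e\in\mathbb Z}\frac{\min(w(v),2^e)^2}{2^e}\le4w(v).\tag{2}$$

### 7.2. MAX SAT(S) for L-specified minor-free formulas

Let $s(x)$ be the total weight of the clauses owned in the subtree of $x$. Remove subtrees with $s(x)=0$, setting their variables false. For a variable $v$, let $x_v$ be its owner and let $c(v)$ be the weight of the clauses containing it. Define

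$$w(v)=Nc(v)+s(x_v).$$

This number is the same for all copies of an explicit variable, and is computable bottom-up. Each clause contributes to at most $a$ of the values $c(v)$ and at most $N$ of the values $s(x_v)$. Therefore

$$w(\text{interior of }x)\le(a+1)Ns(x).\tag{3}$$

In particular, the total weight of the variables is at most $W=(a+1)NM$.

Fix an integer $k\ge1$ and a shift $\sigma\in\{0,\dots,k-1\}$. Put $t_j=2^{\sigma+k(j-1)}$ for $j\ge0$, and let $J=O(N)$ be least with $t_J\ge W$. A *$j$-root* is a node $x$ with $s(x)\le t_j$ that has no proper ancestor with this property. There are no 0-roots, and the root of the tree is the only $J$-root. The summand $s(x_v)$ in $w(v)$ ensures the following.

(R) Every variable of weight at most $t_j$ lies in the interior of a $j$-root. Every pin of a $j$-root has weight greater than $t_j$.

Regard each clause as a term whose table gives the weight earned by each assignment to its scope. The objective is the sum of the terms. We use three operations.

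- To *fix* a variable, set it false and restrict the tables containing it.
- To *merge* terms with equal scopes, add their tables.
- To *eliminate* a set $K$ that is connected in the primal graph, replace the terms meeting $K$ by one term on the neighbors of $K$. Its table is the maximum of their sum over all assignments to $K$.

Each operation replaces the incidence graph by a minor.

**Algorithm H-ELIM.**

*Input:* an L-specification of a minor-free formula, and $k$.

*Output:* a description of an assignment, and its value.

1. For each shift $\sigma$, for $j=1,\dots,J$, and for each type $i$ that occurs as a $j$-root:

   (a) Expand the type down to its $(j-1)$-roots. Form a system $I(i,j)$ from the clauses of the nodes with $s>t_{j-1}$, together with a copy of $R(i',j-1)$ for each $(j-1)$-root of type $i'$.

   (b) Let $U$ be its interior variables of weight at most $t_j$. Let $T$ be its other variables, including the pins. Fix the set given by Lemma 7.1.

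   (c) Apply Lemma 6.3 to the system restricted to the rest of $U$, and fix the resulting set.

   (d) Eliminate each component of what remains of $U$. Merge terms with equal scopes, and call the result $R(i,j)$.

2. For each shift, $R(n,J)$ is a constant. Return the largest, with the assignment constructed in §7.4.

### 7.3. Analysis and performance guarantee

For the analysis, imagine stage $j$ performed at every $j$-root of the expanded formula.

**Lemma 7.3.** After stage $j$, the expanded instance is a sparse system on the variables of weight greater than $t_j$. Its terms are the clauses of the nodes with $s>t_j$, and a copy of $R(i,j)$ for each $j$-root of type $i$. Its optimum is that of the original formula with the variables fixed so far set false.

*Proof.* This holds for $j=0$. Suppose it holds for $j-1$, and let $x$ be a $j$-root of type $i$.

A term containing an interior variable of $x$ comes from the subtree of $x$, so it lies in the copy of $I(i,j)$ at $x$. By (R), the sets $U$ at the different $j$-roots partition the remaining variables of weight at most $t_j$, and no term meets two of them. Thus the operations at different roots do not interfere, and they remove exactly these variables.

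By Lemma 7.1, every new term has fewer than $h$ variables, so the system remains sparse. Merging and eliminating preserve the optimum. ∎

**Lemma 7.4.** For some shift, the returned value is at least $\mathrm{OPT}-O(M/k)$.

*Proof.* By the preceding proof, program (1) for the whole instance at threshold $t_j$ is the direct sum of the programs at the $j$-roots. Apply Lemma 7.2 to the whole instance, so that a pin shared by many roots is charged only once. Step (b) of stage $j$ then fixes total weight

$$O\Big(\sum_v\min(w(v),t_j)^2/t_j\Big).$$

As $\sigma$ and $j$ vary, the thresholds are distinct powers of 2. By (2), these costs sum to $O(W)$. For some shift they therefore sum to $O(W/k)$. Step (c) fixes weight at most $W/k$ over all stages.

Let $Z$ be the set of all variables fixed for this shift. Setting $Z$ false in an optimal assignment loses at most $c(Z)\le w(Z)/N=O(M/k)$. ∎

**Lemma 7.5.** H-ELIM runs in time $2^{O(k)}N^{O(1)}$.

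*Proof.* By (3), a $j$-root has $O(N2^k)$ interior variables of weight greater than $t_{j-1}$. It has at most $N$ pins. After merging, $R(i,j)$ therefore has $(N2^k)^{O(1)}$ terms.

At each depth, the subtree of a $j$-root has at most $2^k$ nodes with $s>t_{j-1}$. So step (a) visits $O(N^22^k)$ nodes, and $I(i,j)$ has size $(N2^k)^{O(1)}$. Table entries are integers between 0 and $M$.

Steps (b) and (c) take time polynomial in this size. Each component in step (d) has treewidth $O(k)$. For each of the fewer than $2^h$ assignments to its neighbors, dynamic programming finds the maximum in time $2^{O(k)}N^{O(1)}$. Finally, there are $O(kN^2)$ triples $(\sigma,j,i)$. ∎

### 7.4. Specification of the solution and the query problem

Each eliminated variable has been absorbed into exactly one current term. With each table entry, keep a rule that produces the true absorbed variables of an assignment attaining that entry.

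Original clauses have empty rules. Fixing a variable retains the rules of the retained entries. A merged entry invokes the rules of its summands. An entry created by eliminating $K$ lists the true variables of a maximizing assignment to $K$, and invokes the rules of the entries used in that maximum.

The rule of $R(n,J)$ describes the whole assignment. Since $\mathrm{OPT}\ge2^{-a}M$, a choice $k=O(1/\epsilon)$ proves Theorem 2.1 for MAX SAT($\mathbf S$) and MAX CUT.

### 7.5. Arbitrary L-specified instances

We turn to Theorem 2.2. Put $r=1$ for MIS, $r=2$ for VC and EDS, and $r=3$ for TP.

**Lemma 7.6.** Let $H$ be the interior graph of a type, and let $A\subseteq Y$ be explicit lists of its vertices. In time polynomial in $N+|Y|$, one can find an $r$-clique $Q$ of $H$ with $Q\cap Y=A$, or report that none exists.

*Proof.* For each type and each set $X$ of fewer than $r$ pins, record an interior clique of size $r-|X|$ that is adjacent to all of $X$, if there is one. Such a clique consists of explicit vertices and possibly a part inside one child. In the latter case, $X$ and those explicit vertices are pins of the child. So the records can be computed bottom-up.

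To answer a query, expand the top node and the paths to $Y$. A clique consists of exposed vertices and possibly a part inside one unexpanded child. Enumerate the former and look up the latter. ∎

Let $L=\lceil2N^2/\epsilon\rceil$. For each type, greedily choose disjoint $r$-cliques in its interior graph $H$, stopping at $L$. Call the type, and its nodes, *large* if $L$ cliques are found.

**Lemma 7.7.** If a type is not large, one call to $\mathcal A$ on $O(L^3)$ vertices gives a $\rho$-approximate solution for $H$.

*Proof.* Initially let $U$ be the union of the greedy cliques. If $r=1$, then $U=V(H)$ and we are done. Otherwise call $\mathrm{Grow}(\{u\})$ for each vertex $u$ of these cliques.

The procedure $\mathrm{Grow}(A)$ greedily chooses up to $9L$ $r$-cliques that contain $A$ and are otherwise disjoint, and adds them to $U$. If it finds $9L$, call $A$ a *core*. If it finds fewer and $|A|\le r-2$, it calls $\mathrm{Grow}(A\cup\{u\})$ for every $u\notin A$ in the chosen cliques. At the end, $|U|=O(L^3)$.

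Every $r$-clique $Q\not\subseteq U$ contains a core. To see this, note that $Q$ meets an initial clique, and take a maximal $A\subseteq Q$ on which Grow was called. If $A$ is not a core, then $Q\setminus A$ meets a clique chosen in that call. This gives $Q\subseteq U$ if $|A|=r-1$, and contradicts maximality otherwise.

For TP, every packing of $H$ has fewer than $3L$ triangles. A packed triangle not inside $U$ can therefore be exchanged for one of the $9L$ triangles on its core. Hence $H[U]$ has the same optimum as $H$, and we run $\mathcal A$ on it.

For VC and EDS, the optimum does not increase when a vertex $v$ is deleted. (For EDS, replace each solution edge $uv$ by another edge at $u$, if one remains.) Run $\mathcal A$ on $H[U]$. Take the better of its answer and the solution given by the greedy maximal matching. The resulting cover, or set of endpoints, has fewer than $2L$ vertices and covers $H[U]$. It must contain every core vertex, and so it covers $H$. ∎

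*Proof of Theorem 2.2.* Let $\nu$ be the maximum number of disjoint $r$-cliques in $G$. Then $\nu\le N\cdot\mathrm{OPT}$. For MIS, this holds because numbering the vertices along each path from the root gives a proper $N$-coloring. For the other problems, $\nu\le2\,\mathrm{OPT}$.

Let $Z$ be the set of vertices owned by large nodes and their ancestors. The large nodes with no large proper descendant have disjoint interiors, so there are at most $\nu/L$ of them. Hence

$$|Z|\le N\nu/L\le\epsilon\,\mathrm{OPT}/2.$$

The graph $G-Z$ is a disjoint union of interior graphs of types that are not large. Apply Lemma 7.7 once per type.

For MIS and TP, the union of the solutions has size at least $(\mathrm{OPT}-|Z|)/\rho$. For VC, add $Z$. For EDS, order the vertices so that ancestors come first, with a fixed order inside each cell. For each $z\in Z$, add an edge from $z$ to a later vertex, if there is one. These edges are distinct and are found by Lemma 7.6. They dominate every edge meeting $Z$, since the earlier end of such an edge is in $Z$. In both covering problems the cost is at most $\rho\,\mathrm{OPT}+|Z|$.

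All choices depend only on types, so one rule per type describes the solution. ∎

For formulas, the level restriction can be weakened to a bound on occurrences.

**Proposition 7.8.** Suppose MAX SAT($\mathbf S$) has a polynomial time algorithm with guarantee $\rho$. On unweighted L-specified formulas in which each variable occurs at most $\Delta$ times, guarantee $(1+\epsilon)\rho$ is attainable in time $(N\Delta/\epsilon)^{O(1)}$.

*Proof.* Now call $x$ large if $s(x)\ge L:=2^{a+1}N(\Delta+1)/\epsilon$. Discard every clause that is owned by a large node or contains a variable owned by one. As above, at most $N(\Delta+1)M/L\le\epsilon\,\mathrm{OPT}/2$ clauses are lost. The rest form variable-disjoint formulas with fewer than $L$ clauses, each determined by a type. Run the given algorithm once per type. ∎

A $\kappa$-level-restricted specification has $\Delta\le N^{O(\kappa)}$, so this includes the case treated in [MHSR]. Without a bound on $\Delta$, no polynomial time transfer can treat the given algorithm as a black box, unless $\mathrm{PSPACE}=\mathrm P^{\mathrm{NP}}$. To see this, take an exact solver as the box and apply [AC].

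### 7.6. Other L-specified minor-free problems

By Theorem 2.2, the remaining cases of Theorem 2.1 need only $2^{O(1/\epsilon)}n^{O(1)}$-time schemes for explicit minor-free graphs. We include short proofs.

For MIS and TP, apply Theorem 6.1 and solve the problem exactly without each class in turn. Some class meets at most a $3/p$ fraction of the members of an optimal solution.

For VC and EDS, let $X$ be the vertex set of a maximal matching. Let $S$ consist of $X$ and all vertices of degree at least $h$. Lemma 6.2 gives $|S|\le(1+d)|X|=O(\mathrm{OPT})$. Form a sparse system on $S$ whose scopes are the edges inside $S$ and the neighborhoods of the other vertices.

Lemma 6.3 with unit weights gives a set $Z$ with $|Z|\le|S|/k$. The graph $G-Z$ has treewidth $O(k)$, because each of those neighborhoods, less $Z$, is a clique of $P-Z$. Solve $G-Z$ exactly. Then add $Z$, or an edge at each vertex of $Z$.

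Taking $p,k=O(1/\epsilon)$ completes the proof of Theorem 2.1. ∎

### 7.7. Approximation algorithms for 1-FPN-specified problems

We first show that computations of bounded radius can be carried out on the specification.

**Lemma 7.9.** Fix $R$. In polynomial time one can find a polynomially bounded prime $q$ with the following properties, where $(v,p)$ receives the *color* $(v,p\bmod q)$.

1. Distinct vertices within distance $2R$ have distinct colors.
2. The vertices can be partitioned into polynomially many arithmetic progressions of one color each. Within a progression, translation is an isomorphism between the balls of radius $R$.

*Proof.* Let $\mathcal D$ be the set of sums of at most $2R$ signed offsets. It has polynomial size, and each nonzero member has polynomially many prime factors. Take the least prime $q$ dividing none of them.

Cut the line just before and after each number $e-\delta$, where $e$ is an end of a position interval and $\delta\in\mathcal D$. Between cuts, whether $(u,p+\delta)$ exists does not depend on $p$. Split each piece by color. ∎

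Suppose a decision at a vertex depends only on its colored ball of radius $R$ and on a global table of polynomial size. It can then be evaluated once per progression, and its outcomes can be counted exactly. An edge, triangle or cluster is handled at its vertex of least color. The result is a list of items, each with a progression of translates, which meets the requirements of §2.1. All steps below have a radius depending only on $\epsilon$, $h$ and $\mathbf S$. Ties are broken by color.

*Proof of Theorem 2.3.* Put $r=3$ for TP and $r=2$ otherwise. For formulas, work in the incidence graph.

**Step 1: a set $S$ of size $O(\mathrm{OPT})$ meeting all $r$-cliques.** For MIS take all vertices, since the graph is $(2d+1)$-colorable. For formulas take all clauses.

In the other cases, let $X$ be a smallest set meeting all $r$-cliques. Let $X'$ consist of $X$ and the vertices with at least $h$ neighbors in $X$. These sets are used only in the analysis. By Lemma 6.2, $|X'|=O(|X|)=O(\mathrm{OPT})$.

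For VC and EDS, first take the vertices of degree at least $h$. They lie in $X'$. At most $h|X|$ edges remain after their removal, and we take all the ends of those edges.

For TP, first take and remove the vertices whose neighborhoods contain a matching of size $h$. They lie in $X'$. Call a remaining edge *thick* if it is in at least $2h$ remaining triangles. Each vertex has fewer than $h$ thick edges, since otherwise such a matching could be chosen greedily. Every thick edge has an end in $X'$, so there are at most $h|X'|$ of them. Take and remove their ends.

Each neighborhood now induces a graph with degrees below $2h$ and no matching of size $h$. It has fewer than $4h^2$ edges. So at most $4h^2|X|$ triangles remain, and we take all their vertices.

**Step 2: clustering.** Attach each vertex outside $S$ to a neighbor in $S$, forming stars. Vertices with no such neighbor lie in no $r$-clique and are discarded. A *link* is a pair of adjacent stars. There are at most $d|S|$ links.

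Initially the clusters are the stars. Give each pair of adjacent clusters a weight equal to the number of links between them. In one phase, every non-isolated cluster points along a heaviest incident edge. The cluster graph is minor-free, so it has an orientation of outdegree at most $2d$. The pointers therefore weigh at least $1/(2d)$ of the total.

Name each cluster by its least color. Adjacent clusters have different names. Label the names 0 or 1 so that the pointers from 0 to 1 carry at least a quarter of the pointer weight. A random labeling does this in expectation. The total pointer weight between any two names is computable by Lemma 7.9, so conditional expectations find such a labeling.

Merge along the pointers from 0 to 1. The number of links between clusters falls to at most $1-1/(8d)$ times its previous value. A bound $\Delta$ on cluster diameters becomes $3\Delta+2$.

Let $Z$ be the set of centers of the stars that still have a link to another cluster. After $O(\log(2/\epsilon))$ phases, $|Z|\le\epsilon\,\mathrm{OPT}/4$. An $r$-clique avoiding $Z$ contains a center outside $Z$, so it lies within that center's cluster.

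**Step 3: solving.** Clusters have bounded diameter and degrees at most $2N$, hence polynomial size. Solve each cluster, less $Z$, within $1+\epsilon/4$, using Theorem 2.1 with a single cell. For formulas, a clause outside $Z$ has all its variables in its cluster.

Take the union of the solutions. For VC add $Z$, and for EDS add an edge at each vertex of $Z$. As in §7.5, handling $Z$ costs at most $|Z|$, so the guarantee is $1+\epsilon$. ∎

*Proof of Theorem 2.4.* For the algorithm, use the proper coloring of Lemma 7.9 with $R=1$. Count the edges between each pair of colors, and greedily split the colors so that at least half the edges are cut.

For hardness we use Håstad's theorem [Hå] on equations $x_i+x_j+x_l=\beta\pmod 2$ in $n$ variables. For every $\eta>0$, it is NP-hard to distinguish systems in which a $1-\eta$ fraction can be satisfied from those in which at most $1/2+\eta$ can.

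Fix a small $\delta>0$, and put $\gamma=(1-\cos(\pi/10))/15$. Choose an odd $k$ with $(1-\gamma)^k\le\delta$, an even $K$ with $4k/(K-1)\le\delta$, and $\eta=\delta/k$. Put $a_i=K^i$ and $a_*=K^{n+1}$. Form a list $\mathcal T$ containing, for each equation, the five numbers

$$a_*,\quad a_*+2a_i,\quad a_*+2a_j,\quad a_*+2a_l,\quad a_i+a_j+a_l+(1-\beta)a_*$$

and their negatives. Let $t_1,\dots,t_W$ be the sums of all $k$-tuples from $\mathcal T$. Take the least prime $p\ge W/\delta^2$, and consider the *generators*

$$(t_j,\ x,\ x^2+j)\in\mathbb Z\times\mathbb F_p^2\qquad(1\le j\le W,\ x\in\mathbb F_p).$$

Discard those with $2x^2=-j-j'$ for some $1\le j'\le W$. They form at most a $2W/p\le\delta$ fraction. The $\mathbb F_p^2$-parts of the others are distinct, and none is the negative of any.

Let $m=\lceil\max_j|t_j|/\delta\rceil$ and $V=\{0,\dots,m\}\times\mathbb F_p^2$. Join two vertices of $V$ if they differ by a retained generator. This simple graph has a 1-FPN-specification of polynomial length, obtained by reversing arcs with negative offsets. With $E_0=Wp|V|$, it has between $(1-2\delta)E_0$ and $E_0$ edges.

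*Completeness.* Suppose $x_1,\dots,x_n$ satisfy a $1-\eta$ fraction of the equations. Put $x_{n+1}=1$ and $\theta=\pi\sum_{i=1}^{n+1}x_iK^{-i}$. Modulo $2\pi$, each $K^i\theta$ is within $\pi/(K-1)$ of $\pi x_i$.

At least a $1-\delta$ fraction of the tuples use only satisfied equations. For these, $t_j\theta$ is within $\delta\pi$ of an odd multiple of $\pi$. Split the vertices at position $z$ by the sign of $\cos(z\theta+\varphi)$, with $\varphi$ uniformly random. The expected cut has at least $(1-4\delta)E_0$ edges.

*Soundness.* Suppose at most $2/3$ of the equations can be satisfied. Given any $\theta$, let $x_i$ be the parity of the integer nearest to $a_i\theta/\pi$. Call $t$ *good* if $t\theta$ is within $\pi/10$ of $\pi$ modulo $2\pi$.

If the first four numbers of an equation are good, then $a_i\theta$, $a_j\theta$ and $a_l\theta$ are within $\pi/10$ of multiples of $\pi$. If the fifth is also good, then $\pi(x_i+x_j+x_l+1-\beta)$ is within $\pi/2$ of an odd multiple of $\pi$, so the equation holds. Thus at least $1/15$ of $\mathcal T$ is not good, and

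$$f(\theta):=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\cos(t\theta)\ge-1+\gamma.$$

Consider the Fourier transform of the uniform distribution on all generators. At a character that is trivial on $\mathbb F_p^2$, it equals $f(\theta)^k\ge-\delta$. At any other character, the quadratic Gauss sum bound gives modulus at most $p^{-1/2}\le\delta$. For $\chi:V\to\{\pm1\}$, extended by zero, Parseval's identity now gives

$$\sum_{z,g}\chi(z)\chi(z+g)\ge-\delta E_0.$$

Discarded generators contribute at most $\delta E_0$ to this sum. So every cut has at most $(1/2+\delta)E_0$ edges.

The ratio between the two cases tends to 2 as $\delta\to0$. ∎

## 8. Conclusions

### 8.1. Summary

The planar approximation schemes of [MHSR] extend to all L-specifications and all 1-FPN-specifications, and to every class that excludes a minor. For L-specifications, the dependence on $\epsilon$ matches Baker's for explicit planar graphs. The transfer of guarantees holds on all L-specified graphs for the four packing and covering problems. It fails for periodic MAX CUT with binary offsets, unless P = NP.

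### 8.2. Open problems

1. This paper does not settle part (i) for MAX CUT and MAX SAT($\mathbf S$) on L-specified instances that have superpolynomial degree and exclude no fixed minor. Section 7.5 gives evidence only against a black-box transfer. Can the guarantees for standard specifications be matched in polynomial time by other means?
2. The exponent of $N$ in Theorem 2.3 depends on $\epsilon$. Is deterministic time $2^{O(1/\epsilon)}N^{O(1)}$ possible there?

## References

[AC] S. Agarwal and A. Condon, *On approximation algorithms for hierarchical MAX-SAT*, J. Algorithms 26 (1998).

[Ba] B. S. Baker, *Approximation algorithms for NP-complete problems on planar graphs*, J. ACM 41 (1994).

[CHW] A. Czygrinow, M. Hańćkowiak and W. Wawrzyniak, *Fast distributed approximations in planar graphs*, DISC 2008.

[DHK] E. D. Demaine, M. Hajiaghayi and K. Kawarabayashi, *Algorithmic graph minor theory: decomposition, approximation, and coloring*, FOCS 2005.

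[DL] Z. Dvořák and A. Lahiri, *Approximation schemes for bounded distance problems on fractionally treewidth-fragile graphs*, ESA 2021.

[GVY] N. Garg, V. V. Vazirani and M. Yannakakis, *Multiway cuts in node weighted graphs*, J. Algorithms 50 (2004).

[GW] M. X. Goemans and D. P. Williamson, *Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming*, J. ACM 42 (1995).

[Hå] J. Håstad, *Some optimal inapproximability results*, J. ACM 48 (2001).

[KSS] A. Kumar, C. Seshadhri and A. Stolman, *Random walks and forbidden minors III: poly(d/ε)-time partition oracles for minor-free graph classes*, FOCS 2021; arXiv:2102.00556.

[LR] R. Levi and D. Ron, *A quasi-polynomial time partition oracle for graphs with an excluded minor*, arXiv:1302.3417.

[Ma] D. Marx, *On the optimality of planar and geometric approximation schemes*, FOCS 2007.

[MHR] M. V. Marathe, H. B. Hunt III and S. S. Ravi, *The complexity of approximating PSPACE-complete problems for hierarchical specifications*, Nordic J. Computing 1 (1994); arXiv:math/9409225.

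[MHSR] M. V. Marathe, H. B. Hunt III, R. E. Stearns and V. Radhakrishnan, *Approximation algorithms for PSPACE-hard hierarchically and periodically specified problems*, SIAM J. Computing 27 (1998); arXiv:cs/9809064.
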